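\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{On the uniform approximation of Abhyankar valuation ideals in mixed characteristic}
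\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ein, Lazarsfeld and Smith showed that the valuation ideals $\fa_m$ of an Abhyankar valuation on a smooth variety of characteristic $0$ satisfy $\fa_{\ell m}\subset \fa_{m-e}^{\ell}$ for a constant $e$ independent of $\ell$ and $m$. Datta proved the same over perfect fields of characteristic $p$.

We prove this for all regular local rings of mixed characteristic. We also prove it, with no Jacobian correction factor, for all analytically irreducible isolated singularities of positive residue characteristic. The proof uses the absolute integral closure and does not require the valuation to be monomialized.
\end{abstract}
\maketitle

\section{Introduction}

This paper extends the uniform approximation theorem of Ein, Lazarsfeld and Smith to mixed characteristic. Let $(R,\fm,k)$ be a noetherian local domain of dimension $d\geq 1$, and let $v$ be a real valuation of its fraction field centered at $\fm$. One calls $v$ {\em Abhyankar} if its rational rank and the transcendence degree of its residue field over $k$ add up to $d$; divisorial and monomial valuations are examples. For $m\in\mathbf{R}$, set $\fa_m:=\{f\in R\mid v(f)\geq m\}$.

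\begin{theorem}
\label{thm:RegularIntro}
Let $R$ be a regular local ring of residue characteristic $p>0$, and let $v$ be an Abhyankar valuation centered at $\fm$. Then there is a constant $e$ such that
\[ \fa_m^{\ell}\subset \fa_{\ell m}\subset \fa_{m-e}^{\ell} \]
for all real $m\geq 0$ and all integers $\ell\geq 1$.
\end{theorem}

The first inclusion is trivial. The second says that the ideals $\fa_m$ behave, up to a bounded shift, as if the algebra $\bigoplus_m\fa_m$ were finitely generated, which it need not be even for divisorial $v$. For local rings of smooth varieties in characteristic $0$, this is the main theorem of \cite{ELS}. For local rings of smooth varieties over a perfect field of characteristic $p$, it is due to Datta \cite{Datta}. The companion theorem of Ein, Lazarsfeld and Smith on symbolic powers was carried to mixed characteristic by Ma and Schwede \cite{MaSchwede}. As far as we know, Theorem~\ref{thm:RegularIntro} was open in mixed characteristic.

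We deduce it from a statement that allows singularities:

\begin{theorem}
\label{thm:IsolatedIntro}
Let $R$ be a noetherian local ring of residue characteristic $p>0$ whose completion is a domain and is regular away from the closed point. Let $v$ be an Abhyankar valuation centered at $\fm$. Then there is a constant $e$ such that
\[ \fa_{m+n+e}\subset \fa_m\cdot\fa_n \quad \text{for all real } m,n\geq 0. \]
In particular, $\fa_{\ell m}\subset\fa_{m-e}^\ell$ for all $m\geq 0$ and $\ell\geq 1$.
\end{theorem}

The closest earlier result for singular rings that we know of is Blum's \cite{Blum}, for klt varieties in characteristic $0$. It rests on Takagi's subadditivity formula \cite{Takagi}, and it needs a power of the Jacobian ideal on the left side of the inclusion.

\begin{remark}
We make three comments on the scope of Theorem~\ref{thm:IsolatedIntro}.
\begin{enumerate}
\item The ring need not be normal, Cohen--Macaulay, or of finite type over a field or a discrete valuation ring. Nothing is assumed about ramification or about separability of residue fields.
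\item The hypothesis that $\widehat R$ is a domain is necessary; see Remark~\ref{rmk:Necessary}.
\item For non-isolated singularities, we prove the inclusion only after multiplying the left side by a fixed ideal that is trivial on the regular locus (Theorem~\ref{thm:UpToSing}). We do not treat residue characteristic $0$.
\end{enumerate}
\end{remark}

\subsection{The strategy of the proofs over a field}

The arguments of \cite{ELS} and \cite{Datta} compare $\fa_m$ with an asymptotic multiplier ideal or test ideal $\mathcal{J}_m\supset\fa_m$. They have two steps:
\begin{enumerate}
\item One has $\mathcal{J}_{\ell m}\subset\mathcal{J}_m^\ell$, by the subadditivity theorem for regular rings.
\item One has $\mathcal{J}_m\subset\fa_{m-e}$, by a computation on a smooth birational model where $v$ is monomial.
\end{enumerate}
In our generality, no such model is at our disposal in (2). Moreover, subadditivity fails on singular rings.

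\subsection{The strategy of our proof}

We may assume that $R$ is complete. Let $R^+$ be its absolute integral closure, and let $\fb_n\subset R^+$ be the ideal of elements that have value at least $n$ under every extension of $v$. Since roots exist in $R^+$, an element of $\fa_{m+n+1}$ factors as an element of $\fb_m$ times an element of $\fb_n$. The task is to bring this factorization back to $R$.

For this we use the $R$-linear maps $\varphi:R^+\to R$. We first show that
\begin{equation}
\label{eq:TraceIntro}
\varphi(\fb_n)\subset\fa_{n-A}
\end{equation}
for a constant $A$ independent of $\varphi$ and $n$. Monomialization is replaced here by a counting argument, which shows that $v$ is determined by finitely many elements of $R$. The Brian\c{c}on--Skoda theorem in $R^+$ then gives \eqref{eq:TraceIntro}.

Next, $R^+$ is Cohen--Macaulay by theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{BhattCM}. It follows that, up to an error killed by a fixed ideal supported on the singular locus, any $b\in R^+$ lies in the extension of any $\fm$-primary ideal containing all the $\varphi(b)$. This already proves Theorem~\ref{thm:RegularIntro}. For an isolated singularity the error is killed by a power of $\fm$, and the following division theorem absorbs it.

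\begin{theorem}
\label{thm:DivisionIntro}
Under the hypotheses of Theorem~\ref{thm:IsolatedIntro}, there is a constant $e$ such that $\fa_{n+e}\subset\fm\cdot\fa_n$ for all $n\geq 0$.
\end{theorem}

To prove it, we encode the system $\{\fa_n\}$, up to bounded shifts, in a single torsionfree $R$-module $X$. Comparison with $R^+$ shows that all local cohomology modules of $X$, including the top one, are killed by a power of $\fm$. This forces $X=\fm X$.

\subsection{Layout}
The counting argument is in \S\ref{sec:Determinacy}, and \eqref{eq:TraceIntro} is proven in \S\ref{sec:Functionals}. In \S\ref{sec:Flatness} we prove the approximation theorem up to the singular locus. The division theorem is the subject of \S\ref{sec:Division}, and the theorems above are deduced in \S\ref{sec:Main}.

\subsection{Notation}
\label{notation}
A {\em semivaluation} on a ring $S$ is a map $w:S\to[0,\infty]$ with $w(0)=\infty$, $w(1)=0$, $w(ab)=w(a)+w(b)$ and $w(a+b)\geq\min(w(a),w(b))$. Its {\em support} is the prime ideal $w^{-1}(\infty)$, and $w$ is a {\em valuation} if its support is $0$. For an ideal $J$, we put $w(J)=\inf_{a\in J}w(a)$. We write $\gr_w S=\bigoplus_{n}\{w\geq n\}/\{w>n\}$. Koszul complexes are denoted by $\Kos(-;-)$ and placed in cohomological degrees $\leq 0$. The singular locus of $\Spec(R)$ is denoted by $\Sing(R)$.

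We use the Abhyankar condition only through the following consequence:
\begin{equation}
\label{eq:Abh}
\text{there exist } f_1,\dots,f_d\in\fm \text{ whose initial forms in } \gr_v R \text{ are algebraically independent over } k.
\end{equation}
To see this, choose $y_i\in R$ whose values form a $\mathbf{Q}$-basis of the rational span of the value group, and fractions $a_j/b_j$ of value $0$ whose residues form a transcendence basis over $k$. The initial forms of the $y_i$, $a_j$ and $b_j$ generate a $k$-algebra of transcendence degree at least $d$, so some $d$ of them are algebraically independent.

\section{Finite determinacy of Abhyankar valuations}
\label{sec:Determinacy}

\begin{notation}
\label{not:Complete}
From here through \S\ref{sec:Division}, $(R,\fm,k)$ is a complete noetherian local domain of dimension $d\geq 1$ and residue characteristic $p>0$. We fix a valuation $v$ on $R$ that is positive on $\fm$ and satisfies \eqref{eq:Abh}.
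\end{notation}

Let $f_1,\dots,f_r$ be nonzero generators of $\fm$. Call a nonzero element $h\in R$ {\em visible} (for this list) if it lies in the ideal generated by the monomials $f^\alpha$ with $v(f^\alpha)\geq v(h)$. Each $f_i$ is visible, products of visible elements are visible, and visible elements remain visible when the list is enlarged. We show in this section that, for a suitable list, the visible elements determine $v$.

\begin{proposition}
\label{prop:Determinacy}
There are nonzero generators $f_1,\dots,f_r$ of $\fm$ such that $v$ is the only semivaluation $w$ on $R$ with $w(h)=v(h)$ for all visible $h$.
\end{proposition}

\begin{proof}
Start with any list of nonzero generators whose first $d$ members are as in \eqref{eq:Abh}, and let $W$ be the set of semivaluations that agree with $v$ on all visible elements. It suffices to show that $W$ is finite. Indeed, for each $w\in W$ other than $v$, we may then append to the list an element $f\in\fm$ with $w(f)\neq v(f)$.

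Put $\epsilon=v(\fm)>0$, so $w(\fm)=\epsilon$ for all $w\in W$. For $\alpha\in\mathbf{N}^d$, write $f^\alpha=f_1^{\alpha_1}\cdots f_d^{\alpha_d}$. The number $N(n)$ of such $\alpha$ with $v(f^\alpha)<n$ is asymptotic to $\gamma n^d$ for some $\gamma>0$. Consider a nonempty sum $h=\sum_\alpha u_\alpha f^\alpha$, where the $u_\alpha$ are units and the monomials are distinct and have the same value $n$. By \eqref{eq:Abh} we have $v(h)=n$, so $h$ is visible. Hence
\begin{equation}
\label{eq:Gauss}
w\Big(\sum_\alpha u_\alpha f^\alpha\Big)=n \quad\text{for all } w\in W.
\end{equation}

Let $w\in W$ have support $\fp$. By \eqref{eq:Gauss}, the ideal $\{w\geq n\}$ has colength at least $N(n)$. As it contains $\fp+\fm^{\lceil n/\epsilon\rceil}$, we get $\dim(R/\fp)\geq d$, so $\fp=0$. Thus the members of $W$ are valuations. They are pairwise inequivalent, since they agree on $f_1$.

Now let $w_1,\dots,w_t\in W$ be distinct. By weak approximation, there are nonzero $g,g_1,\dots,g_t\in R$ with $w_j(g_j/g)=0$, and $w_i(g_j/g)>0$ for $i\neq j$. For $a\in R$, put $\nu(a)=\min_i w_i(a/g)$. The sets $\{\nu\geq n\}$ and $\{\nu>n\}$ are ideals, and their quotient is a $k$-vector space. The elements $g_jf^\alpha$ with $v(f^\alpha)=n$ are linearly independent in this space. Indeed, if a linear combination $a$ of them with unit coefficients involves the index $j$, then \eqref{eq:Gauss} gives $w_j(a/g)=n$. Hence $\{\nu\geq n\}$ has colength at least $tN(n)$. On the other hand, it contains $\fm^{\lceil (n+C)/\epsilon\rceil}$, where $C=\max_i w_i(g)$. Letting $n\to\infty$ gives
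\[ t\gamma\leq \frac{e(\fm)}{d!\,\epsilon^d}, \]
where $e(\fm)$ is the Hilbert--Samuel multiplicity. So $W$ is finite.
\end{proof}

\section{Linear functionals on the absolute integral closure}
\label{sec:Functionals}

\begin{notation}
Fix generators $f_1,\dots,f_r$ as in Proposition~\ref{prop:Determinacy}. Let $R^+$ be the integral closure of $R$ in an algebraic closure $\overline K$ of its fraction field; it is a local ring. For $n\in\mathbf{R}$, set
\[ \fb_n:=\{b\in R^+\mid w(b)\geq n \text{ for every valuation } w \text{ on } R^+ \text{ extending } v\}. \]
The letter $S$ denotes a finite $R$-subalgebra of $R^+$. An ideal $J\subset S$ is {\em admissible} if it contains a power of $\fm$; the unit ideal is allowed. We write $\overline J$ for the integral closure of $JR^+$. By the valuative criterion, $b\in\overline J$ if and only if $w(b)\geq w(J)$ for all valuations $w$ on $R^+$ with $w(\fm)>0$.
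\end{notation}

Our aim in this section is to prove \eqref{eq:TraceIntro}. If $Y$ is the blowup of an admissible ideal of $S$, write $Y^+$ for its normalization in $\overline K$. When $J$ is admissible and $J\cO_Y$ is invertible, we have $H^0(Y^+,J\cO_{Y^+})=\overline J$. The following known vanishing statements are our main input.

\begin{theorem}[Hochster--Huneke, Bhatt]
\label{thm:Vanishing}
With this notation:
\begin{enumerate}
\item $H^i_\fm(R^+)=0$ for $i<d$.
\item If $J\subset S$ is admissible and $J\cO_Y$ is invertible, then $H^i(Y^+,J\cO_{Y^+})=0$ for $i>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the main theorem of \cite{HH} in characteristic $p$, and is \cite[Theorem 5.1]{BhattCM} in mixed characteristic. We explain how to read off (2) from the literature. Put $L=J\cO_{Y^+}$.

In characteristic $p$, the higher direct images of the structure sheaf along a proper morphism of noetherian schemes are killed by a finite cover \cite[Theorem 1.5]{BhattDerived}. This and the projection formula reduce us to the case where $Y$ is the blowup of $J$. Then $J\cO_{Y'}$ is ample on each finite cover $Y'$ of $Y$, so its higher cohomology is killed by a power of Frobenius, by Serre vanishing.

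In mixed characteristic, \cite[Theorem 3.1 and \S 6]{BhattCM} give $H^0(Y^+,\cO/p)=R^+/p$, and $H^i(Y^+,M/p)=0$ for $i>0$ whenever $M$ is the pullback of a semiample line bundle on $Y$. Thus $p$ is injective on $H^i(Y^+,\cO)$ for $i>0$. These groups are $p$-power torsion, as $Y\to\Spec(S)$ is an isomorphism after inverting $p$, so they vanish. Next, $p$ is surjective on $H^i(Y^+,L)$ for $i>0$. But $p^N\cO\subset L\subset\cO$ for some $N$, so multiplication by $p^N$ on $H^i(Y^+,L)$ factors through $H^i(Y^+,\cO)=0$. Hence $H^i(Y^+,L)=0$.
\end{proof}

The next lemma is the Koszul complex argument of Lipman and Teissier \cite{LipmanTeissier}, applied on $Y^+$. In mixed characteristic, its first part goes back to Heitmann \cite{Heitmann}.

\begin{lemma}
\label{lem:Skoda}
Let $I=(y_1,\dots,y_r)$ and $J$ be admissible ideals of $S$.
\begin{enumerate}
\item We have $\overline{I^n}\subset I^{n-r+1}R^+$ for all integers $n\geq r$.
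\item The inclusion $\Kos(y;\overline{I^rJ})\subset\Kos(y;\overline J)$ is zero on cohomology in every degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the blowup of $IJ$. Consider the subcomplex of $\Kos(y;\cO_{Y^+})$ whose term in degree $-i$ is $I^{r-i}J\cdot\bigwedge^i(\cO_{Y^+}^r)$. On the chart where $y_j$ generates $I\cO_Y$, it is locally isomorphic to the Koszul complex on $y_1/y_j,\dots,y_r/y_j$, so it is exact. Its terms have no higher cohomology by Theorem~\ref{thm:Vanishing}. Hence its complex of global sections
\[ 0\to\overline J\to \overline{IJ}^{\,\oplus r}\to\cdots\to\overline{I^{r-1}J}^{\,\oplus r}\to\overline{I^rJ}\to 0 \]
is exact. This complex lies between the two complexes in (2), which proves (2). Taking $J=I^{n-r}$ gives $\overline{I^n}=I\cdot\overline{I^{n-1}}$ for $n\geq r$, and (1) follows by induction.
\end{proof}

\begin{theorem}
\label{thm:Trace}
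Put $A=r+2+\sum_i v(f_i)$. Then $\varphi(\fb_n)\subset\fa_{n-A}$ for all $\varphi\in\Hom_R(R^+,R)$ and all $n\in\mathbf{R}$.
\end{theorem}

\begin{proof}
Fix $b\in\fb_n$. Let $\Omega$ be the set of semivaluations $w$ on $R^+$ with $w(f_i)\geq v(f_i)$ for all $i$. It is a closed subset of $[0,\infty]^{R^+}$, hence compact. For $w\in\Omega$ and visible $h$, we have $w(h)\geq v(h)$.

We first find a visible $h$ such that
\begin{equation}
\label{eq:Spread}
w(hb)\geq N:=v(h)+n-1\quad\text{for all } w\in\Omega.
\end{equation}
Let $Z\subset\Omega$ be the compact subset where $w(b)\leq n-1$. Outside $Z$, \eqref{eq:Spread} holds for every visible $h$. No $w\in Z$ restricts to $v$ on $R$: such a $w$ would have support $0$, as $R^+$ is a domain integral over $R$, and we would get $w(b)\geq n$. By Proposition~\ref{prop:Determinacy}, each $w\in Z$ therefore satisfies $w(h)>v(h)$ for some visible $h$. This is an open condition on $w$, so finitely many such $h$ suffice for all of $Z$. Their product $h_0$ satisfies $w(h_0)\geq v(h_0)+\eta$ on $Z$ for some $\eta>0$, again by compactness. Then \eqref{eq:Spread} holds for $h=h_0^j$ once $j\eta\geq n-1$. Multiplying $h$ by a power of $f_1$, we may also assume that $N\geq r+1$.

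Choose rational numbers $a_i$ with $1-\frac1N\leq a_iv(f_i)\leq 1$. Choose compatible roots of the $f_i$ in $R^+$, put $y_i=f_i^{a_i}$, and let $I=(y_1,\dots,y_r)\subset R[y_1,\dots,y_r]$. Any valuation $w$ on $R^+$ with $w(\fm)>0$ can be rescaled so that $\min_i w(f_i)/v(f_i)=1$. Then $w\in\Omega$ and $w(I)\leq 1$. Thus \eqref{eq:Spread} and Lemma~\ref{lem:Skoda} give
\[ hb\in\overline{I^{\lfloor N\rfloor}}\subset I^{M}R^+,\qquad\text{where } M:=\lfloor N\rfloor-r+1\in[N-r,N]. \]
A monomial of degree $M$ in the $y_i$ has the form $\prod_i f_i^{\beta_i}$, with
\[ \sum_i\beta_iv(f_i)\geq M\Big(1-\frac1N\Big)\geq N-r-1. \]
It is divisible in $R^+$ by $\prod_i f_i^{\lfloor\beta_i\rfloor}\in R$, whose value is at least $N-r-1-\sum_iv(f_i)=v(h)+n-A$. Hence $hb\in\fa_{v(h)+n-A}R^+$. Applying $\varphi$ gives $h\varphi(b)\in\fa_{v(h)+n-A}$, so $v(\varphi(b))\geq n-A$.
\end{proof}

\section{Approximation up to the singular locus}
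\label{sec:Flatness}

\begin{notation}
Let $\fj\subset R$ be the ideal of elements that kill $\Tor_1^R(M,R^+)$ for every $\fm$-power torsion $R$-module $M$. Let $\tau\subset R$ be the ideal $\{\varphi(1)\mid\varphi\in\Hom_R(R^+,R)\}$.
\end{notation}

We show that both ideals are trivial on the regular locus. The use of a strong generator to produce uniform annihilators is borrowed from Iyengar and Takahashi \cite{IyengarTakahashi}. We need Aoki's theorem \cite{Aoki}, which applies because $R$ is excellent of finite dimension: there exist $G\in D^b_{\mathrm{coh}}(R)$ and an integer $n_0$ such that every object of $D^b_{\mathrm{coh}}(R)$ is built from $G$ using shifts, finite sums, summands, and at most $n_0$ cones.

\begin{proposition}
\label{prop:UniformFlat}
We have $V(\fj)\subset\Sing(R)$.
\end{proposition}

\begin{proof}
Let $D$ be the dualizing complex of $R$, normalized by $\RHom_R(k,D)\simeq k$. Let $\fp$ be a regular point of $\Spec(R)$. Choose $c\notin\fp$ such that $R[\frac1c]$ is regular and $D[\frac1c]\simeq R[\frac1c][d]$. We shall show that $\fj$ contains a power of $c$.

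Choose a map $\delta:D\to R[d]$ that is an isomorphism after inverting $c$. For $M\in D^b_{\mathrm{coh}}(R)$, evaluation followed by $\delta$ gives a natural map
\[ M\otimes^L_RR^+\to\RHom_R\big(\RHom_R(M,D),R^+[d]\big). \]
Let $C(M)$ be its cone, formed in the derived $\infty$-category, so that $C$ is an exact $R$-linear functor.

The cone of $\delta$ is killed by a power of $c$, and hence so is the cohomology of $C(R)$. The same then holds for $C(P)$, for each perfect complex $P$. Next, truncating a free resolution of $G$ gives, for $n\gg0$, an exact triangle $P\to G\to Q[n]$ with $P$ perfect and $Q$ a finitely generated module. As $G[\frac1c]$ is perfect, the map $G\to Q[n]$ vanishes after inverting $c$ if $n$ is large. So multiplication by some power of $c$ on $G$ factors through $P$, and some $c^N$ kills the cohomology of $C(G)$. By Aoki's theorem, $c^{N(n_0+1)}$ kills the cohomology of $C(M)$ for every $M\in D^b_{\mathrm{coh}}(R)$.

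Now let $M$ be a module of finite length. Then $\RHom_R(M,D)$ is also a module of finite length, so the target of the map above lies in $D^{\geq0}$ by Theorem~\ref{thm:Vanishing} (1). Therefore $\Tor_1^R(M,R^+)$ is a quotient of $H^{-2}(C(M))$, and is killed by $c^{N(n_0+1)}$. Passing to filtered colimits in $M$ finishes the proof.
\end{proof}

\begin{corollary}
\label{cor:Content}
The ideals $\fj$ and $\tau$ have the following properties.
\begin{enumerate}
\item Let $I\subset R$ be admissible, and let $b\in R^+$. If $\varphi(b)\in I$ for all $\varphi\in\Hom_R(R^+,R)$, then $\fj\, b\subset IR^+$.
\item We have $\fj\cdot\fb_{n+A}\subset\fa_nR^+$ for all $n$.
\item We have $V(\tau)\subset\Sing(R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $E$ be the injective hull of $k$, and let $\xi_1,\dots,\xi_s$ generate the submodule of $E$ killed by $I$. They define an injection $R/I\to E^s$; call its cokernel $M$. As $R$ is complete, we have $\Hom_R(R^+,R)=\Hom_R(E\otimes_RR^+,E)$, where $\varphi$ corresponds to $\xi\otimes x\mapsto\varphi(x)\xi$. By hypothesis, every such map kills $\xi_i\otimes b$, so $\xi_i\otimes b=0$ for all $i$. Thus $b$ lies in the kernel of $R^+/IR^+\to E^s\otimes_RR^+$. This kernel is a quotient of $\Tor_1^R(M,R^+)$, so it is killed by $\fj$.

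Part (2) follows from (1) and Theorem~\ref{thm:Trace}, since $\fa_n$ is admissible.

For (3), applying (1) to $b=1$ gives $\fj\subset(\tau+\fm^n)R^+$ for all $n$. Let $\fp\supset\tau$ be a prime. Choose a semivaluation $w$ on $R^+$ with $w(\fm)>0$ whose support lies over $\fp$. Then $w(\fj)\geq n\,w(\fm)$ for all $n$, so $\fj\subset\fp$. Proposition~\ref{prop:UniformFlat} now shows that $\fp\in\Sing(R)$.
\end{proof}

The proof of the next theorem is modeled on the derivation of subadditivity for test ideals from the flatness of Frobenius in \cite{BMS}.

\begin{theorem}
\label{thm:UpToSing}
Put $\fs=\tau\cdot\fj^2$. Then $V(\fs)\subset\Sing(R)$, and
\[ \fs\cdot\fa_{m+n+2A+1}\subset\fa_m\cdot\fa_n\quad\text{for all real } m,n\geq0. \]
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:UniformFlat} and Corollary~\ref{cor:Content} (3). For the second, take $0\neq f\in\fa_{m+n+2A+1}$. There is a rational number $s\in(0,1)$ with $s\,v(f)\geq m+A$ and $(1-s)\,v(f)\geq n+A$. After choosing a root of $f$ in $R^+$, we have $f=f^s\cdot f^{1-s}$ with $f^s\in\fb_{m+A}$ and $f^{1-s}\in\fb_{n+A}$. Corollary~\ref{cor:Content} (2) gives $\fj^2f\subset\fa_m\fa_nR^+$. Applying any $\varphi\in\Hom_R(R^+,R)$ yields $\varphi(1)\,\fj^2f\subset\fa_m\fa_n$.
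\end{proof}

\section{A division theorem for valuation ideals}
\label{sec:Division}

We now prove Theorem~\ref{thm:DivisionIntro} for complete rings, starting with its analog in $R^+$. The first lemma is a form of Izumi's theorem for Abhyankar valuations, for which see Rond and Spivakovsky \cite{RondSpivakovsky}. We include a proof, as it follows quickly from \S\ref{sec:Flatness}.

\begin{lemma}
\label{lem:Izumi}
There is an integer $\lambda\geq1$ with $\fb_\lambda\subset\overline\fm$.
\end{lemma}

\begin{proof}
Choose $0\neq c\in\fj$. Let $u_1,\dots,u_t$ be the Rees valuations of $\fm$, and choose $N$ with $(N-1)\,u_i(\fm)\geq u_i(c)$ for all $i$. Since $\bigcap_n\fa_n=0$ and $R$ is complete, Chevalley's lemma gives an integer $\lambda\geq 1$ with $\fa_{\lambda-A}\subset\fm^N$. By Corollary~\ref{cor:Content} (2), we have $c\,\fb_\lambda\subset\fm^NR^+$. So each $b\in\fb_\lambda$ satisfies $u(b)\geq u(\fm)$ for every extension $u$ of any $u_i$. The Rees valuations of $\fm R[b]$ are such extensions (see \cite[Chapter 10]{HunekeSwanson}), so $b\in\overline\fm$.
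\end{proof}

\begin{lemma}
\label{lem:KoszulShift}
For every integer $n\geq0$, the inclusion
\[ \Kos(f_1,\dots,f_r;\fb_{n+r\lambda})\subset\Kos(f_1,\dots,f_r;\fb_n) \]
is zero on cohomology in every degree.
\end{lemma}

\begin{proof}
Put $t=n+r\lambda$. Let $z$ be a cycle of the first complex, and let $z_\alpha\in\fb_t$ be its finitely many coordinates. Choose a $t$-th root of each $z_\alpha$, and choose $S$ containing these roots. Let $\fd\subset S$ be the ideal generated by these roots and by $\fa_1$. Then $\fd$ is admissible, $\fd\subset\fb_1$, and $z_\alpha\in\fd^t$. Lemma~\ref{lem:Izumi} gives $\fd^\lambda\subset\overline\fm$, so $z_\alpha\in\overline{\fm^r\fd^n}$. By Lemma~\ref{lem:Skoda} (2), applied to $I=\fm S$ and $J=\fd^n$, the cycle $z$ is a boundary in $\Kos(f_1,\dots,f_r;\overline{\fd^n})$. As $\overline{\fd^n}\subset\fb_n$, the lemma follows.
\end{proof}

The descent to $R$ rests on the following observation.

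\begin{lemma}
\label{lem:Amplitude}
Let $X$ be a torsionfree $R$-module. If some power of $\fm$ kills $H^i_\fm(X)$ for all $i$, then $X=\fm X$.
\end{lemma}

\begin{proof}
The complex $Z=R\Gamma_\fm(X)$ is bounded, and its cohomology is killed by a power of $\fm$. So for $N\gg0$, each $f_i^N$ acts as zero on $Z$ in $D(R)$. It follows that $Z$ is a direct summand of
\[ \Kos(f_1^N,\dots,f_r^N;R)\otimes^L_RZ\simeq\Kos(f_1^N,\dots,f_r^N;X), \]
which lies in $D^{\leq0}$. But $Z\in D^{\geq1}$, since $X$ is torsionfree. Hence $Z=0$. The displayed complex is then acyclic, so $X=(f_1^N,\dots,f_r^N)X$.
\end{proof}

\begin{theorem}
\label{thm:Division}
Assume that $\tau$ contains a power of $\fm$. Then there is a constant $e_0$ such that $\fa_{n+e_0}\subset\fm\cdot\fa_n$ for all real $n\geq0$.
\end{theorem}

\begin{proof}
Let $X$ be the $R$-module of sequences $(z_n)_{n\geq1}$ in $R$ for which there is an integer $e$ with $z_n\in\fa_{n-e}$ for all $n$, taken modulo the sequences that are eventually zero. It is torsionfree, as $R$ is a domain. Define $X^+$ in the same way, using $R^+$ and the ideals $\fb_n$.

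The shift $r\lambda$ in Lemma~\ref{lem:KoszulShift} does not depend on $n$. Applying that lemma to all sufficiently late terms of a sequence, we see that $\Kos(f_1,\dots,f_r;X^+)$ is acyclic. Hence $R\Gamma_\fm(X^+)=0$.

By Theorem~\ref{thm:Trace}, each $\varphi\in\Hom_R(R^+,R)$ induces a map $X^+\to X$. Its composite with the natural map $X\to X^+$ is multiplication by $\varphi(1)$. So $\tau$ kills every $H^i_\fm(X)$, and Lemma~\ref{lem:Amplitude} gives $X=\fm X$.

We claim that there is an integer $e\geq 0$ with $\fa_n\subset\fm\,\fa_{n-e}$ for all integers $n\geq1$. If not, then for each $e$ there exist $n_e\geq1$ and $g_e\in\fa_{n_e}\setminus\fm\,\fa_{n_e-e}$. We have $n_e>e$, since otherwise $\fm\,\fa_{n_e-e}=\fm$. So we can restrict to infinitely many $e$ for which the $n_e$ are distinct. Let $z\in X$ be the sequence whose $n_e$-th term is $g_e$ and whose other terms are $0$. As $z\in\fm X$, there is an $e_1$ with $z_n\in\fm\,\fa_{n-e_1}$ for all large $n$. This contradicts the choice of $g_e$ for large $e$, and proves the claim.

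For real $n\geq0$, we now have $\fa_{n+e+1}\subset\fa_{\lfloor n\rfloor+e+1}\subset\fm\,\fa_{\lfloor n\rfloor+1}\subset\fm\,\fa_n$, so we may take $e_0=e+1$.
\end{proof}

\section{The uniform approximation theorem}
\label{sec:Main}

It remains to assemble the pieces. The following statement contains Theorems~\ref{thm:IsolatedIntro} and \ref{thm:DivisionIntro}. It also contains Theorem~\ref{thm:RegularIntro}, because the completion of a regular local ring is a regular domain.

\begin{theorem}
\label{thm:Main}
Let $(R,\fm)$ be a noetherian local ring of dimension $d\geq 1$ and residue characteristic $p>0$. Assume that $\widehat R$ is a domain and is regular away from the closed point. Let $v$ be an Abhyankar valuation centered at $\fm$. Then there is a constant $e$ such that
\[ \fa_{n+e}\subset\fm\cdot\fa_n,\qquad \fa_{m+n+e}\subset\fa_m\cdot\fa_n,\qquad \fa_{\ell m}\subset\fa_{m-e}^\ell \]
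for all real $m,n\geq0$ and all integers $\ell\geq1$.
\end{theorem}

\begin{proof}
We first pass to the completion. Each $\fa_n$ contains $\fm^{\lceil n/v(\fm)\rceil}$ for $n\geq 0$. So $v$ extends by continuity to a semivaluation $\widehat v$ on $\widehat R$, with $\{\widehat v\geq n\}=\fa_n\widehat R$ and $\gr_{\widehat v}\widehat R=\gr_vR$. Let $\fp$ be its support. By \eqref{eq:Abh}, the colength of $\fa_n\widehat R$ grows at least like a positive multiple of $n^d$. As this ideal contains $\fp+\fm^{\lceil n/v(\fm)\rceil}\widehat R$, we get $\dim(\widehat R/\fp)=d$, so $\fp=0$. Thus $(\widehat R,\widehat v)$ is as in Notation~\ref{not:Complete}. Inclusions of ideals descend along the faithfully flat map $R\to\widehat R$, so we may assume that $R$ is complete.

Since $\Sing(R)\subset\{\fm\}$, the ideal $\fs$ of Theorem~\ref{thm:UpToSing} contains $\fm^N$ for some $N\geq1$, and hence so does $\tau$. Let $e_0$ be as in Theorem~\ref{thm:Division}, and put $e=2A+1+Ne_0$. The first inclusion holds because $e\geq e_0$. Applying Theorem~\ref{thm:Division} $N$ times, and then Theorem~\ref{thm:UpToSing}, gives the second:
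\[ \fa_{m+n+e}\subset\fm^N\cdot\fa_{m+n+2A+1}\subset\fa_m\cdot\fa_n. \]
By induction on $\ell$, we get $\fa_{\ell n+(\ell-1)e}\subset\fa_n^\ell$ for $n\geq0$. Taking $n=m-e$ proves the third inclusion when $m\geq e$. When $m<e$, we have $\fa_{m-e}=R$ and there is nothing to prove.
\end{proof}

As in \cite{ELS}, one obtains an effective comparison between the volume of $v$ and the Hilbert--Samuel multiplicities $e(\fa_m)$.

\begin{corollary}
In the setting of Theorem~\ref{thm:Main}, put $\mathrm{vol}(v)=\limsup_{n\to\infty} d!\cdot\mathrm{length}(R/\fa_n)/n^d$. Then, for all $m>0$,
\[ m^d\cdot\mathrm{vol}(v)\leq e(\fa_m)\leq(m+e)^d\cdot\mathrm{vol}(v). \]
\end{corollary}

\begin{proof}
We have $\fa_{\ell(m+e)}\subset\fa_m^\ell\subset\fa_{\ell m}$. Take colengths, divide by $\ell^d/d!$, and let $\ell\to\infty$. As the colength of $\fa_n$ is nondecreasing in $n$, the $\limsup$ defining $\mathrm{vol}(v)$ may be computed along any arithmetic progression.
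\end{proof}

\begin{remark}
\label{rmk:Necessary}
One cannot drop the assumption that $\widehat R$ is a domain. Indeed, the third inclusion in Theorem~\ref{thm:Main} gives $\fa_{\ell(e+1)}\subset\fa_1^\ell\subset\fm^\ell$ for all $\ell$. The support of $\widehat v$ is then a prime ideal contained in $\bigcap_\ell\fm^\ell\widehat R=0$. We do not know whether the theorem holds for all complete local domains, that is, whether the ideal $\fs$ in Theorem~\ref{thm:UpToSing} can always be removed at the cost of a larger shift.
\end{remark}

\end{document}
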